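\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\xd}{x^{\dagger}}
\newcommand{\od}{\overline{\delta}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{The Iteratively Regularized Gau{\ss}-Newton Method with Convex
Constraints: Convergence Rates from a Single Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note deals with the iteratively regularized Gau{\ss}-Newton method for
ill-posed equations on a closed convex set, with errors in both the data and
the operator. We give a short proof of the convergence rate theorem of St\"uck,
Burger and Hohage. A Newton step projects the pair formed by the initial guess
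and the data onto the graph of the linearized operator. By the source condition,
the same projection applied to a nearby pair returns the exact solution.
Since projections do not increase distances, this bounds the error of the step,
and a direct induction gives the theorem with explicit constants.
No result from regularization theory is used.
\end{abstract}

\section{Introduction}
This note concerns the convergence analysis of a regularized Newton method under
convex constraints. Throughout, $\Cset$ is a nonempty closed convex subset of a
Hilbert space $\X$, and $F$ maps $\Cset$ into a second Hilbert space $\Y$.
The task is to approximate a solution of
\begin{equation}\label{eq-op}
F(\xd)=g,\qquad \xd\in\Cset,
\end{equation}
from approximations $F_\delta$ of $F$ and $g_\delta$ of $g$.

St\"uck, Burger and Hohage \cite{SBH} met this problem in 4Pi microscopy, where
$\Cset$ expresses the nonnegativity of a marker density and the point spread
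function is not known exactly. Starting from $x_0\in\Cset$, they compute
\begin{subequations}\label{eqs-method}
\begin{equation}\label{eq-step}
x_{n+1}=\argmin_{x\in\Cset}\Bigl[\|F_\delta(x_n)+F_\delta'[x_n](x-x_n)-g_\delta\|^2
+\alpha_n\|x-x_0\|^2\Bigr],
\end{equation}
where, for a fixed $r>1$,
\begin{equation}\label{eq-alpha}
0<\alpha_{n+1}\le\alpha_n\le r\alpha_{n+1}\quad(n\ge0),\qquad \alpha_n\to0 .
\end{equation}
\end{subequations}
For $\Cset=\X$ this is the iteratively regularized Gau{\ss}-Newton method (IRGNM)
of Bakushinski{\u\i} \cite{Bak}. Its rates under H\"older and logarithmic source
conditions were established in \cite{BNS,Hoh}; see also the monograph \cite{KNS}.
The main theorem of \cite{SBH} gives the square root rate for \eqref{eqs-method}
under a projected source condition, of the kind used for constrained Tikhonov
regularization in \cite{Neu,CK}. A second line of work, begun by Kaltenbacher and
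Hofmann \cite{KH}, analyzes the IRGNM by variational methods. It covers general
penalty or misfit terms \cite{HW,JZ}, noisy operators \cite{DFHJM}, and
nonlinearity conditions of Lipschitz type \cite{Wer,Kal}.

The proof given here rests on one identity: \emph{the $n$-th step returns $\xd$
exactly if the data and the initial guess in the penalty term are shifted by
suitable explicit vectors.} The error of the step is then at most the size of
the shift. Neither auxiliary regularized solutions nor absorption arguments
are needed.

The ingredients have precedents. For a fixed linear operator, Burger and Osher
\cite{BO} observed that a source condition makes the solution a Tikhonov
minimizer for shifted data. This is the range condition of
\cite[Section~5.2]{BB}, and it is the earlier idea closest to ours. Reading
Tikhonov regularization as best approximation in a product space is folklore.
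Splitting the source term between the derivatives at $x_n$ and at $\xd$, and
bounding $\|x_n-\xd\|/\sqrt{\alpha_n}$ inductively, are familiar from the
unconstrained theory \cite{BNS,KNS}. What we add is to treat the mismatch of the
two derivatives as a shift of the initial guess. The range condition then remains
exact although the operator changes in every step.

The note is organized as follows. Section~\ref{sec-main} states the theorem and
contains its complete proof. Section~\ref{sec-comp}, on which the proof does not
depend, compares the statement and the argument with earlier ones.

\section{The Constrained IRGNM}\label{sec-main}
\subsection{Statement of the theorem}
We take the spaces to be real; in the complex case use the real part of the
inner product. Let $F,F_\delta:\Cset\to\Y$ be Gateaux differentiable, their
derivatives being bounded linear operators, and write $T:=F'[\xd]$.
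There are three hypotheses. The first describes the errors:
\begin{equation}\label{eq-noise}
\|g-g_\delta\|\le\delta_g,\qquad
\|F(\xd)-F_\delta(\xd)\|\le\delta_F,\qquad
\|T-F_\delta'[\xd]\|\le\delta_{F'}.
\end{equation}
The second is the source condition, in which $P_{\Cset}$ is the metric projection
onto $\Cset$:
\begin{equation}\label{eq-source}
\xd=P_{\Cset}(x_0+T^*\omega),\qquad \omega\in\Y,\quad\|\omega\|\le\rho .
\end{equation}
The third is a Lipschitz condition centered at $\xd$, with constants
$L,\gamma>0$ that do not depend on the error levels:
\begin{equation}\label{eq-lip}
\|F_\delta'[x]-F_\delta'[\xd]\|\le L\|x-\xd\|
\qquad\text{if } x\in\Cset,\ \|x-\xd\|\le\gamma .
\end{equation}
Put $\od:=\max(\delta_g+\delta_F,\delta_{F'}^2)$. Given $\eta>0$, let $N$ be the
first index with $\alpha_N<\eta\od$, and let $N:=\infty$ if $\od=0$.
In both cases
\begin{equation}\label{eq-stop}
\eta\od\le\alpha_n\qquad\text{for }0\le n<N .
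\end{equation}
The following is \cite[Theorem~2.1]{SBH}, with explicit meanings for
``$\rho$ sufficiently small'' and ``$\eta$ sufficiently large''.

\begin{thm}\label{thm-main}
Let \eqref{eq-op} and \eqref{eq-noise}--\eqref{eq-lip} hold, and fix $\kappa>0$
so small that
\begin{equation}\label{eq-kappa}
\kappa\|T\|\le\sqrt{\alpha_0},\qquad
\kappa\sqrt{\alpha_0}\le\gamma,\qquad
3(L+1)\sqrt r\,\kappa\le1 .
\end{equation}
If $\rho\le\kappa^2$ and $\eta\ge\kappa^{-2}$, then every iterate of
\eqref{eqs-method} with $n\le N$ satisfies
\begin{equation}\label{eq-claim}
\|x_n-\xd\|\le\kappa\sqrt{\alpha_n}\le\gamma .
\end{equation}
In particular, $\|x_n-\xd\|=\mathcal{O}(\sqrt{\alpha_n})$ as $n\to\infty$ if
$\od=0$, and for $\od>0$
\[
\|x_N-\xd\|\le\kappa\sqrt{\eta\od}=\mathcal{O}\Bigl(\sqrt{\od}\Bigr),
\qquad\od\to0 .
\]
\end{thm}

\subsection{Proof of the theorem}
Apart from the mean value inequality, we use only the projection theorem
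\cite[Theorem~5.2 and Proposition~5.3]{Bre}. If $K$ is a nonempty closed convex
subset of a Hilbert space, then each $z$ has a unique nearest point $P_Kz$ in
$K$, the map $P_K$ is nonexpansive (that is, $1$-Lipschitz), and for $p\in K$
\begin{equation}\label{eq-proj}
p=P_Kz\quad\Longleftrightarrow\quad
\langle z-p,k-p\rangle\le0\ \text{ for all }k\in K .
\end{equation}
Write $T_n:=F_\delta'[x_n]$, and let $\ell_n(x):=F_\delta(x_n)+T_n(x-x_n)$ be the
linearization at $x_n$.

\begin{lem}\label{lem-step}
The source condition \eqref{eq-source} implies, for every $n$,
\begin{equation}\label{eq-onestep}
\|x_{n+1}-\xd\|\le\rho\|T-T_n\|
+\frac{\|\ell_n(\xd)-g_\delta\|}{\sqrt{\alpha_n}}+\rho\sqrt{\alpha_n}.
\end{equation}
\end{lem}

\begin{proof}
Give $\X\times\Y$ the Hilbert norm $\|(x,y)\|_n^2:=\|x\|^2+\|y\|^2/\alpha_n$.
The graph $K:=\{(x,\ell_n(x)):x\in\Cset\}$ is closed and convex, and
\eqref{eq-step} says that
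\[
\bigl(x_{n+1},\ell_n(x_{n+1})\bigr)=P_K(x_0,g_\delta).
\]
The point $p:=(\xd,\ell_n(\xd))$ is the projection onto $K$ of
\[
z:=\bigl(x_0+(T-T_n)^*\omega,\ \ell_n(\xd)+\alpha_n\omega\bigr).
\]
This follows from \eqref{eq-proj}, since for $k=(x,\ell_n(x))\in K$ we have
\begin{align*}
\langle z-p,k-p\rangle_n
&=\langle x_0+(T-T_n)^*\omega-\xd,\,x-\xd\rangle+\langle\omega,T_n(x-\xd)\rangle\\
&=\langle x_0+T^*\omega-\xd,\,x-\xd\rangle\le0
\end{align*}
by \eqref{eq-source}. As $P_K$ is nonexpansive,
$\|x_{n+1}-\xd\|\le\|z-(x_0,g_\delta)\|_n$, and the triangle inequality gives
\eqref{eq-onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $s_n:=\kappa\sqrt{\alpha_n}$, so that $s_n\le s_0\le\gamma$. We prove
$\|x_n-\xd\|\le s_n$ by induction. First,
\[
\|x_0-\xd\|=\|P_{\Cset}x_0-P_{\Cset}(x_0+T^*\omega)\|\le\|T\|\kappa^2\le s_0 .
\]
Now let $n<N$ and $\|x_n-\xd\|\le s_n$. By \eqref{eq-stop} we have
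$\od\le s_n^2$. On the segment from $x_n$ to $\xd$, the derivative
$F_\delta'[x]-T_n$ of $F_\delta-\ell_n$ has norm at most $2Ls_n$, by
\eqref{eq-lip} at $x$ and at $x_n$. Since $F_\delta-\ell_n$ vanishes at $x_n$,
the mean value inequality gives $\|F_\delta(\xd)-\ell_n(\xd)\|\le2Ls_n^2$.
With \eqref{eq-noise} and \eqref{eq-lip} we obtain
\begin{align*}
\|\ell_n(\xd)-g_\delta\|&\le2Ls_n^2+\delta_F+\delta_g\le(2L+1)s_n^2,\\
\|T-T_n\|&\le\delta_{F'}+Ls_n\le(L+1)s_n .
\end{align*}
Insert these bounds and $\rho\le\kappa^2$ into \eqref{eq-onestep}.
As \eqref{eq-kappa} implies $\kappa\le1$,
\[
\|x_{n+1}-\xd\|\le\bigl[(L+1)\kappa+(2L+1)+1\bigr]\kappa s_n
\le3(L+1)\kappa s_n\le\frac{s_n}{\sqrt r}\le s_{n+1}.
\]
This proves \eqref{eq-claim}. The bound for $x_N$ follows from
$\alpha_N<\eta\od$.
\end{proof}

\section{Comparison with earlier work}\label{sec-comp}
\subsection{Hypotheses and constants}
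Theorem~\ref{thm-main} uses no assumption beyond those of \cite{SBH}, and it
omits one of them, namely that $\xd$ is the point nearest to $x_0$ among all
$x\in\Cset$ with $T(x-\xd)=0$. That assumption is in fact automatic. For such
$x$, \eqref{eq-source} and \eqref{eq-proj} give
$\langle x_0-\xd,x-\xd\rangle\le0$, and hence
$\|x-x_0\|^2\ge\|\xd-x_0\|^2+\|x-\xd\|^2$.

The bound $\|x_n-\xd\|\le\gamma$ refers to the iterates up to the stopping index,
as it does in the proof in \cite{SBH}. It can fail afterwards, however small the
errors are. For $\X=\Y=\Cset=\mathbb{R}$, $F=0$, $x_0=\xd=0$,
$F_\delta(x)=\varepsilon x$ and $g_\delta=2\gamma\varepsilon$ with
$\varepsilon>0$, one finds
$x_{n+1}=2\gamma\varepsilon^2/(\varepsilon^2+\alpha_n)\to2\gamma$.

The constants in \eqref{eq-kappa} were chosen for brevity, but the projection
argument itself loses nothing against \cite{SBH}. Let
$R_n:=\|F_\delta(\xd)-\ell_n(\xd)\|$. If $\|x_n-\xd\|\le\gamma$, then
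Lemma~\ref{lem-step} yields
\[
\|x_{n+1}-\xd\|\le\rho\bigl(L\|x_n-\xd\|+\delta_{F'}\bigr)
+\frac{R_n+\delta_g+\delta_F}{\sqrt{\alpha_n}}+\rho\sqrt{\alpha_n}.
\]
This is the recursion of \cite[Lemma~2.4]{SBH}, before $R_n$ is estimated and
with a factor $\sqrt{3/2}$ removed from the first term. The estimate
$R_n\le\frac L2\|x_n-\xd\|^2$ used there is valid if $F_\delta'$ is $L$-Lipschitz
on the segment, but it does not follow from \eqref{eq-lip} alone: for
$\Cset=[0,1]$, $\xd=0$, $x_n=1$ and $F_\delta'[x]=Lx(2x-1)$ one has $R_n=5L/6$.
This is why a larger constant appears in our bound for $R_n$. The statement of
the theorem in \cite{SBH} is not affected.

\subsection{Methods of proof}
The proof in \cite{SBH} passes from $x_{n+1}$ to $\xd$ through two auxiliary
constrained Tikhonov minimizers, and each of the three differences needs its own
result. Two of these, on stability in the data and on the approximation error,
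are imported from \cite[Theorems~5.16 and~5.19]{EHN}. The third is an operator
perturbation estimate \cite[Proposition~2.3]{SBH}, derived from the approximation
theorem, monotonicity of subdifferentials and Young's inequality.
Lemma~\ref{lem-step} replaces all three. The three terms of \eqref{eq-onestep}
are simply the three parts of the shift $z-(x_0,g_\delta)$. The final induction
in \cite{SBH} uses the roots of a quadratic and distinguishes two cases. Here it
suffices that each term is at most a constant times $\kappa s_n$.

The variational method, as carried out for instance in \cite{JZ,Kal}, compares
the values of the functional in \eqref{eq-step} at $x_{n+1}$ and at $\xd$.
In the present setting it leads to
\[
\|\ell_n(x_{n+1})-g_\delta\|^2+\alpha_n\|x_{n+1}-\xd\|^2
\le\|\ell_n(\xd)-g_\delta\|^2+2\alpha_n\rho\,\|T(x_{n+1}-\xd)\| .
\]
This also avoids auxiliary minimizers, but the new iterate occurs on both sides.
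One must still exchange $T$ for $T_n$, relate the result to the linearized
residual, and absorb the residual and the new error into the left-hand side.
These steps are absent from Lemma~\ref{lem-step}, because $z$ does not depend on
$x_{n+1}$. The variational method has the advantage of extending to Banach spaces
and general misfit terms, whereas our argument uses the Hilbert space setting in
which the theorem is posed.

\end{document}
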